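\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\hn}[2]{\Vert#1\Vert_{\mathbb{H}^{#2}}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{^{\top}}
\newcommand{\amax}{a_{\max}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Adaptation and its limits in random covariate design with a rescaled Gaussian process prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian process regression is commonly carried out with a squared exponential kernel whose bandwidth is learned from the data. The resulting posterior is known to adapt to unknown smoothness in the empirical $L_2$ norm. In this article, we determine its convergence rate in every integrated $L_p$ norm, up to logarithmic factors, for random covariates and $\alpha$-smooth functions of $d$ variables with any $\alpha>0$. There is a phase transition. The posterior attains the minimax rate $n^{-\alpha/(2\alpha+d)}$ if and only if $p\le 2+d/\alpha$; for larger $p$ its rate is $n^{-(\alpha+d/p)/(2\alpha+2d)}$. The slower rate occurs already at a single cusp. It cannot be improved by any prior on the bandwidth that remains optimal for all smoother functions, even if that prior depends on the sample size and the covariates. In particular, no prior on the bandwidth adapts to two smoothness levels in the supremum norm. The proofs rest on showing that the marginal likelihood acts as an $L_2$ comparison rule across bandwidths.
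\end{abstract}

\section{Introduction}

Gaussian processes with the squared exponential kernel $k_a(x,y)=\exp(-a^2|x-y|^2)$ are a default prior for an unknown function \citep{rw06}. The inverse bandwidth $a$ decides how rough the fit can be. In applications it is learned from the data $\D$, either by giving it a prior or by maximizing the marginal likelihood. The frequentist accuracy of such a procedure is summarized by a posterior convergence rate \citep{ggv00}, that is, a sequence $\epsilon_n$ with
\[
\bbE^{f_0}\,\Pi\big(\norm{f-f_0}>\epsilon_n\mid\D\big)\to0 .
\]
For $\alpha$-smooth functions of $d$ variables, the benchmark is the minimax rate $n^{-\alpha/(2\alpha+d)}$. It is the same for all $L_p$ norms, apart from a logarithm at $p=\infty$ \citep{stone82}. Up to logarithms, \citet{vv07} attained this rate with a deterministic $a$ depending on $\alpha$, and \citet{vv09} showed that a prior on $a$ attains it for all $\alpha$ at once. For regression, these results use the empirical $L_2$ norm, which sees the error only at the observed covariates, and only on average.

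Our setting is the random design model
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+\xi_i,\qquad \xi_i\sim\mathrm N(0,1),\qquad X_i\sim q,\qquad i=1,\dots,n,
\end{equation}
where all $X_i$ and $\xi_i$ are independent, and the density $q$ on $[0,1]^d$ is bounded above and below by positive constants. Integrated $L_2$ rates in this model were obtained by \citet{vv11} for priors without rescaling. \citet{pbc15} treated the rescaled process and proved the near-minimax rate in $L_1$ when $\alpha$ is known and exceeds $d/2$. They posed two problems: does a prior on the bandwidth adapt to $\alpha$ in an integrated norm, and what happens in $L_p$ for $p\ne1$?

Later work gives partial answers. \citet{yd16} and \citet{twcd24} obtain adaptive integrated $L_2$ rates after truncating the posterior draws at a known bound on $f_0$. \citet{rosa25} needs neither truncation nor $\alpha>d/2$, but treats kernels of Sobolev type and random series. Supremum norm bounds are available for certain kernels with polynomially decaying eigenvalues \citep{ybp17}. For the squared exponential kernel, they are available for the posterior mean, or more generally kernel ridge regression, with deterministic tuning \citep{dl25,hl26}. We know of no result on the posterior with a learned bandwidth in any norm stronger than $L_2$.

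In this article, we solve both problems together. The posterior with a learned bandwidth, without any modification, converges in $L_p$ at the rate $n^{-r(\alpha,p)}$ up to logarithms, where
\begin{equation}\label{eq:r}
r(\alpha,p)=
\begin{cases}
\dfrac{\alpha}{2\alpha+d}, & 1\le p\le 2+d/\alpha,\\[3mm]
\dfrac{\alpha+d/p}{2\alpha+2d}, & 2+d/\alpha\le p\le\infty .
\end{cases}
\end{equation}
This exponent is exact. Thus adaptation holds well beyond $L_2$ and for every $\alpha>0$, but it fails by a power of $n$ in strong norms. For example, at $f_0(x)=|x-1/2|$ on $[0,1]$ the uniform error is of order $n^{-1/4}$, whereas $n^{-1/3}$ is attainable for all Lipschitz functions, both up to logarithms. We also show that no choice of prior on the bandwidth repairs this.

\section{Posterior convergence in random design regression}

\subsection{Notations}\label{sec:not}

Write $\X=[0,1]^d$, $L=\log n$ and $a_+=\max(a,1)$. The $L_p$ norm on $\X$ is $\norm\cdot_p$; it is equivalent to the $L_p(q)$ norm. The $L_2$ norm on $\R^d$ is $\norm\cdot_{2,d}$. For vectors, $|\cdot|$ and $|\cdot|_\infty$ are the Euclidean and maximum norms, and $\norm\cdot_F$ is the Frobenius norm of a matrix. We put $h(X)=(h(X_i))_{i\le n}$.

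The H\"older ball $C^\alpha_R$ consists of the functions on $\X$ whose derivatives up to order $\lceil\alpha\rceil-1$ are bounded by $R$, those of top order being H\"older continuous with exponent $\alpha+1-\lceil\alpha\rceil$ and constant $R$. By Whitney's theorem, each such function extends to $\R^d$ with support in $[-1,2]^d$ and H\"older norm at most a multiple of $R$. We use this extension without comment.

Positive constants $c,C,\kappa$ may change from line to line. They depend only on $d,\alpha,R$, the bounds on $q$, and fixed objects such as the prior density in \eqref{eq:G}. We write $u\precsim v$ for $u\le Cv$, and $u\lessapprox v$ for $u\le CL^\kappa v$. All statements are for sufficiently large $n$. We use three scales and a grid of bandwidths,
\[
b_*=n^{1/(2\alpha+2d)},\qquad b^*=n^{1/(2\alpha+d)},\qquad \amax=n^{1/d}L^{-5},\qquad
\B=\{2^j: j\in\mathbb N,\ L\le 2^j\le\amax/2\}.
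\]

Let $\hat h(\lambda)=\int e^{-i\lambda\cdot x}h(x)\,dx$. The spectral measure of $k_a$ is $\mu_a=\mathrm N(0,2a^2\mathrm I)$. Its reproducing kernel Hilbert space $\HH^a$ on $\R^d$ consists of the real functions $h(x)=\int e^{i\lambda\cdot x}\eta(\lambda)\mu_a(d\lambda)$ with $\eta\in L_2(\mu_a)$, and
\[
\hn ha^2=\int|\eta|^2d\mu_a=C_d\,a^d\int|\hat h(\lambda)|^2e^{|\lambda|^2/(4a^2)}d\lambda ,
\]
where $C_d$ depends only on $d$; see \citet{vv09}. Hence, for unit vectors $e$, integers $m\ge0$ and $b\ge a$,
\begin{equation}\label{eq:rkhs}
|\partial_e^mh|\le(2a)^m\sqrt{m!}\,\hn ha,\qquad \hn hb^2\le(b/a)^d\hn ha^2,\qquad \mu_a(|\lambda|>b)\precsim e^{-b^2/(8a^2)} .
\end{equation}
Fix a real even function $\psi$ such that $0\le\hat\psi\le1$, $\hat\psi=1$ on $\{|\lambda|\le1\}$, $\hat\psi=0$ on $\{|\lambda|\ge2\}$, and $|\psi(x)|\precsim\exp(-c|x|^{1/2})$. It suffices to take for $\hat\psi$ a cutoff function of Gevrey order two \citep[Theorem 1.3.5]{hor90}. Convolution with $\psi$ reproduces polynomials. With $\psi_b=b^d\psi(b\,\cdot)$, for $b>0$ and $f_0\in C^\alpha_R$,
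\begin{equation}\label{eq:psi}
\hn{\psi_b\star v}b^2\precsim b^d\norm v_{2,d}^2,\qquad \norm{\psi_b\star f_0-f_0}_\infty\precsim b^{-\alpha}.
\end{equation}

Given $a$, the prior on $f$ is the centered Gaussian process with kernel $k_a$. Let $K_a=(k_a(X_i,X_j))_{i,j}$ and
\[
M_a=(\mathrm I+K_a)^{-1},\quad S_a=\mathrm I-M_a,\quad Q_a=Y\T M_aY,\quad D_a=\log\det(\mathrm I+K_a).
\]
The marginal likelihood of $a$ is proportional to $\exp\{-(Q_a+D_a)/2\}$. With the weights $w^a(x)=M_ak_a(X,x)$, the posterior $\Pi(\cdot\mid a,\D)$ is Gaussian with mean and covariance
\[
\bar f_a(x)=w^a(x)\T Y,\qquad c_a(x,y)=k_a(x,y)-w^a(x)\T k_a(X,y).
\]
We have $c_a(x,X_j)=w^a_j(x)$ and $(c_a(X_i,X_j))_{i,j}=S_a$. Moreover, $c_a$ is the reproducing kernel of $\HH^a$ under the norm $\norm h_{a,X}^2=\hn ha^2+|h(X)|^2$. The posterior standard deviation $s_a(x)=c_a(x,x)^{1/2}$ therefore satisfies
\begin{equation}\label{eq:s}
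s_a(x)=\sup_{\norm h_{a,X}\le1}|h(x)|,\qquad |w^a(x)|\le s_a(x),\qquad s_a^2(x)\ge\frac1{1+|k_a(X,x)|^2}\ge\frac1{n+1},
\end{equation}
where the last bounds come from $h=k_a(x,\cdot)$. Completing the square gives
\begin{equation}\label{eq:square}
|Y-h(X)|^2+\hn ha^2=Q_a+\norm{h-\bar f_a}_{a,X}^2,\qquad h\in\HH^a .
\end{equation}
In particular $Q_a\le|Y|^2$ and $\norm{\bar f_a}_{a,X}\le|Y|$. Also, for every $v\in\R^n$,
\begin{equation}\label{eq:var}
v\T M_av=\min_{h\in\HH^a}\big\{|v-h(X)|^2+\hn ha^2\big\}.
\end{equation}

\subsection{Main results}

We study posteriors of the form $\Pi_n=\int\Pi(\cdot\mid a,\D)\,\pi_n(da)$ for two choices of $\pi_n$. In the \emph{hierarchical} procedure, $\pi_n(da)\propto e^{-(Q_a+D_a)/2}G(da)$, where the prior $G$ on $(0,\infty)$ has a density $g$ satisfying, for some $\tau\ge0$,
\begin{equation}\label{eq:G}
g(a)\ge c\exp(-Ca^d\log^\tau a)\qquad\text{for all large }a.
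\end{equation}
This covers the priors of \citet{vv09}. As no upper bound on the tail is imposed, it also covers log-normal and half-Cauchy priors. In the \emph{empirical Bayes} procedure, $\pi_n$ is the point mass at a maximizer of the marginal likelihood over $[1,n^{1/d}]$. Neither procedure uses $\alpha$, $R$, $p$ or $q$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $R>0$ and $1\le p\le\infty$, and let $r(\alpha,p)$ be as in \eqref{eq:r}. For either procedure there is a constant $\kappa$ such that
\[
\sup_{f_0\in C^\alpha_R}\bbE^{f_0}\,\Pi_n\big(\norm{f-f_0}_p>n^{-r(\alpha,p)}\log^\kappa n\big)\to0 .
\]
\end{theorem}

For $p\le2+d/\alpha$ the exponent is the minimax one, and no posterior can improve on it \citep[Theorem 2.5]{ggv00}. The next result shows that it is also exact for larger $p$. Call $f_0$ a \emph{cusp of order $\alpha$} if $f_0(x)=F(x-x_0)$ with $x_0\in(0,1)^d$, where $F$ is smooth away from the origin, positively homogeneous of degree $\alpha$, and not a polynomial. Examples are $F(x)=|x|^\alpha$ when $\alpha$ is not an even integer, and $F(x)=x_1|x|^{\alpha-1}$ when it is. A small multiple of a cusp belongs to $C^\alpha_R$.

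\begin{theorem}\label{thm:cusp}
Let $f_0$ be a cusp of order $\alpha>0$ and let $1\le p\le\infty$. For either procedure there is a constant $\kappa$ such that
\[
\bbE^{f_0}\,\Pi_n\big(\norm{f-f_0}_p\le n^{-(\alpha+d/p)/(2\alpha+2d)}\log^{-\kappa}n\big)\to0 .
\]
\end{theorem}

The threshold has a simple explanation. The marginal likelihood charges about $b^d$ for resolving features of width $1/b$, however few of them there are. It therefore ignores a component at that scale whose squared $L_2$ norm is below $b^d/n$. Smoothness bounds the height of the component by $b^{-\alpha}$, so its $L_p$ norm can be as large as $n^{-1/p}b^{(2\alpha+d)/p-\alpha}$. The relevant scales run from $b_*$, where the component is a single bump, to $b^*$, where it fills the cube. The power of $b$ changes sign at $p=2+d/\alpha$.

One might hope to cancel this charge by a prior that favors large $a$, perhaps depending on $n$ and on the design. This is impossible.

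\begin{theorem}\label{thm:nogo}
Let $G_n$ be arbitrary priors on $(0,\infty)$, possibly depending on $X_1,\dots,X_n$, and let $\Pi_n$ be the corresponding hierarchical posteriors. Let $\alpha,R>0$ and $\delta_n\le n^{-\alpha/(2\alpha+d)}$. Suppose that $\bbE^{0}\,\Pi_n(\norm f_1>\delta_n)\to0$ when the true function is zero, and put
\[
B_n=\max\big\{(n\delta_n^2)^{1/d},\,n^{1/(2\alpha+2d)}\big\}\log^3n .
\]
Then there are $f_n\in C^\alpha_R$ such that, for every $1\le p\le\infty$ and some $c>0$,
\[
\bbE^{f_n}\,\Pi_n\big(\norm{f-f_n}_p\le cB_n^{-\alpha-d/p}\big)\to0 .
\]
\end{theorem}

Suppose that the posterior attains, up to logarithms, the minimax rate for some smoothness $\beta>\alpha$, even if only in $L_1$ and only at the zero function. By Theorem \ref{thm:nogo}, its exponent in $L_p$ over $C^\alpha_R$ is then at most
\[
\frac{\alpha+d/p}{\min(2\beta+d,\ 2\alpha+2d)} .
\]
For $p=\infty$ this is smaller than $\alpha/(2\alpha+d)$, so no prior on the bandwidth is near-minimax in the supremum norm for two different smoothness levels. For $\beta\ge\alpha+d/2$ it is the second expression in \eqref{eq:r}. Thus $r(\alpha,p)$ is the best exponent available to any prior on the bandwidth that adapts over the H\"older scale.

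The loss comes from the way $a$ is weighted, and not from the Gaussian posteriors themselves. Following \citet{lep91} and \citet{yv17}, let $\tilde a$ be the smallest $b\in\B$ such that $\norm{\bar f_b-\bar f_{b'}}_\infty\le L^{2d}(b'^d/n)^{1/2}$ for all $b'\in\B$ with $b'\ge b$.

\begin{corollary}\label{cor:lepski}
For all $\alpha,R>0$ there is a constant $C$ such that
\[
\sup_{f_0\in C^\alpha_R}\bbE^{f_0}\,\Pi\big(\norm{f-f_0}_\infty>Cn^{-\alpha/(2\alpha+d)}\log^{2d}n\mid\tilde a,\D\big)\to0 .
\]
\end{corollary}

\subsection{Contributions beyond literature}

For $p\le2$, Theorem \ref{thm:main} removes the knowledge of $\alpha$ and the restriction $\alpha>d/2$ from \citet{pbc15}, and the truncation from \citet{yd16}. For $p>2$, the upper bounds, the threshold $2+d/\alpha$ and Theorem \ref{thm:nogo} appear to be new.

It is known from sequence models that tuning one global parameter can harm local accuracy. \citet{agr13} found a polynomial loss in pointwise risk for sieve priors. \citet{cr21} proved a supremum norm lower bound for Haar series with a random truncation level in univariate white noise, whose exponent is our $r(\alpha,\infty)$ with $d=1$. \citet{rr24} showed that hierarchical Gaussian series priors do not adapt spatially. These are lower bounds for priors that are diagonal in a fixed basis. Here there is no basis common to all bandwidths, we obtain matching upper bounds for every $p$, and the prior on the bandwidth in Theorem \ref{thm:nogo} is arbitrary.

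The closest work on the analytic side is \citet{hl26}, who bound the uniform risk of $\bar f_a$ for $a=b^*$ by $n^{-\alpha/(2\alpha+d)}\log^{7d/4}n$. Condition (UE) below is a version of their bound that holds simultaneously in $a$. We prove it in full, but claim no novelty for a deterministic bandwidth. Our proof uses the exponential weight method of \citet{ct73} and a norming set argument from scattered data approximation \citep{wen05}. Splitting the marginal likelihood into a signal term and a complexity term follows \citet{svv13} and \citet{sv15}.

The main new step is (C2). It states that any bandwidth favored by the marginal likelihood gives a fit that is close in $L_2$ to the fit at \emph{every} substantially finer bandwidth. This scale-by-scale information is much stronger than an overall $L_2$ rate, and it produces the exponent \eqref{eq:r}.

\section{Auxiliary results}

Theorem \ref{thm:main} is deduced from the following sufficient conditions, which apply to any data-dependent distribution $\pi_n$ of the bandwidth. The proof is deferred to the Appendix.

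\begin{theorem}\label{thm:cond}
Suppose that, with probability tending to one uniformly over $f_0\in C^\alpha_R$, there is a set $\A\subset(0,\infty)$ such that
\begin{align}
&\Pi\big(\norm{f-\bar f_a}_\infty>CL^{d+1/2}(a_+^d/n)^{1/2}\mid a,\D\big)\le1/n\quad\text{for }0<a\le\amax,\tag{PS}\\
&\norm{\bar f_a-f_0}_\infty\precsim L^{3d/2}\big\{a^{-\alpha}+(a^d/n)^{1/2}\big\}\quad\text{for }1\le a\le\amax,\tag{UE}\\
&\pi_n(\A)\ge1-1/n,\tag{PM}\\
&\sup\A\lessapprox b^*,\tag{NO}
\end{align}
and such that, for all $a\in\A$ and $b\in\B$ with $b\ge a_+L^5$,
\begin{align}
&\norm{\bar f_a-\bar f_b}_2\lessapprox(b^d/n)^{1/2},\tag{C2}\\
&\norm{\bar f_a-\bar f_b}_\infty\lessapprox b^d/n^{1/2}.\tag{CS}
\end{align}
Then the conclusion of Theorem \ref{thm:main} holds for $\Pi_n=\int\Pi(\cdot\mid a,\D)\pi_n(da)$.
\end{theorem}

Conditions (PS) and (UE) control the posterior spread and the uniform error at a given bandwidth. By (PM), the set $\A$ carries almost all of the posterior mass, and (NO) says that its elements do not overfit. Conditions (C2) and (CS) compare its elements with finer bandwidths.

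\subsection{Verifying the conditions of Theorem \ref{thm:cond} to prove Theorem \ref{thm:main}}

All the randomness is handled by one lemma, proved in the Appendix. Put $u=f_0(X)$, so that $Y=u+\xi$.

\begin{lemma}\label{lem:event}
With probability tending to one, uniformly over $f_0$ with $\norm{f_0}_\infty\le R$, the following hold.
\begin{enumerate}
\item[(i)] Each cube $U\subset\X$ of volume $|U|\ge L^2/n$ contains between $cn|U|$ and $Cn|U|$ covariates.
\item[(ii)] $|\xi|^2\le2n$, and hence $|Y|^2\precsim n$.
\item[(iii)] $|w^a(x)\T\xi|\precsim L^{1/2}s_a(x)$ for all $a\le n$ and $x\in\X$.
\item[(iv)] $|u\T M_a\xi|\le\frac14u\T M_au+CL$ for all $a>0$.
\item[(v)] $\xi\T S_a\xi\le\tr S_a+\frac14\norm{S_a}_F^2+CL$ for all $a>0$.
\end{enumerate}
\end{lemma}

For the rest of this section we work on this event. Summing (i) over dyadic shells gives
\begin{equation}\label{eq:count}
\sum_{j=1}^n(1+b|X_j-x|_\infty)^{-2d}\precsim nb^{-d},\qquad x\in\X,\quad 0<b\le\amax .
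\end{equation}

\emph{We begin with (PS).} Let $m=\lceil L\rceil$, $\varrho_a=1/(8dm^2\lceil a\rceil)$ and $\X_a=[-\varrho_a,1+\varrho_a]^d$.

\begin{lemma}\label{lem:samp}
For $0<a\le\amax$ and $h\in\HH^a$,
\[
\norm h_\infty^2\precsim\frac{a_+^dL^{2d}}n\norm h_{a,X}^2,\qquad \int_{\X_a}h^2\precsim\frac{L^{2d}}n\norm h_{a,X}^2 .
\]
\end{lemma}

\begin{proof}
Split $\X$ into cubes $U$ of side $1/\lceil a\rceil$, and put $U'=U+[-\varrho_a,\varrho_a]^d$. Let $P$ be the Taylor polynomial of $h$ of degree $m-1$ at the center of $U$. By \eqref{eq:rkhs}, on $U'$,
\[
|h-P|\le(2\sqrt d)^m(m!)^{-1/2}\hn ha\le\varepsilon,\qquad\text{where }\varepsilon=n^{-1}\hn ha .
\]
Let $|P|$ attain its maximum $H$ over $U'$ at $y$. Markov's inequality for polynomials, applied along coordinate lines, bounds each partial derivative of $P$ on $U'$ by $2m^2\lceil a\rceil H$. Hence $|P(z)|\ge H/2$ for all $z\in U'$ with $|z-y|_\infty\le2\varrho_a$. This region contains a subcube of $U$ of side $\varrho_a$. Since $a\le\amax$, Lemma \ref{lem:event}(i) places at least $cn\varrho_a^d$ covariates in that subcube. Each of them satisfies $\sup_{U'}|h|\le H+\varepsilon\le2|h(X_i)|+3\varepsilon$. Squaring and averaging,
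\[
\sup_{U'}h^2\precsim\frac{a_+^dL^{2d}}n\sum_{i:X_i\in U}h(X_i)^2+n^{-2}\hn ha^2 .
\]
This gives the first bound. For the second, multiply by $|U'|\precsim a_+^{-d}$ and sum over $U$.
\end{proof}

By \eqref{eq:s}, $\sup_\X s_a^2\precsim a_+^dL^{2d}/n$, and so $\tr S_a=\sum_is_a^2(X_i)\precsim a_+^dL^{2d}$. Each eigenvalue $\lambda$ of $K_a$ lies in $[0,n]$, where $\log(1+\lambda)\precsim L\lambda/(1+\lambda)$. Thus
\begin{equation}\label{eq:sD}
\sup_{x\in\X}s_a^2(x)\precsim a_+^dL^{2d}/n,\qquad 0\le D_a\precsim a_+^dL^{2d+1}\qquad(a\le\amax).
\end{equation}
Conditioning reduces variances, so under $\Pi(\cdot\mid a,\D)$ the increment of $f-\bar f_a$ between $x$ and $y$ has variance at most $2a^2|x-y|^2$. Dudley's entropy bound and \eqref{eq:sD} give a conditional expectation of $\norm{f-\bar f_a}_\infty$ of order at most $L^{d+1/2}(a_+^d/n)^{1/2}$. Borell's inequality then gives (PS); see \citet[Chapter 2]{gn16} for both tools.

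\emph{We turn to (UE).} The next lemma is deterministic and holds for every design.

\begin{lemma}\label{lem:loc}
Let $n\ge24$, $a>0$ and $\theta=a/\sqrt{2L}$. For all $x,y\in\R^d$,
\[
\sum_jw^a_j(x)^2e^{2\theta|X_j-x|_\infty}\le8d\,s_a^2(x),\qquad |c_a(x,y)|\le4s_a(x)e^{-\theta|x-y|}.
\]
\end{lemma}

\begin{proof}
By translation, take $x=0$, and write $s=s_a(0)$. Fix $t\in\R^d$ with $|t|=\theta$. For finitely supported real signed measures, set $\hat\nu(\lambda)=\int e^{-i\lambda\cdot z}\nu(dz)$, $[\nu]^2=\int|\hat\nu|^2d\mu_a$, and
\[
\Gamma(\nu,\nu')=\iint e^{t\cdot(y-z)}k_a(y,z)\,\nu(dz)\nu'(dy).
\]
We have $e^{t\cdot z-a^2|z|^2}=\gamma\exp(-a^2|z-t/(2a^2)|^2)$ with $\gamma=e^{1/(8L)}\in[1,2]$. Therefore
\[
\Gamma(\nu,\nu')=\gamma\int e^{-iZ}\,\hat\nu\,\overline{\hat\nu'}\,d\mu_a,\qquad Z=\frac{\lambda\cdot t}{2a^2}.
\]
Under $\mu_a$, $Z\sim\mathrm N(0,1/(4L))$, so $\mu_a(|Z|>1)\le2n^{-2}$. Also $\cos Z\ge\frac12-\frac32\mathbf 1\{|Z|>1\}$. Since $\Gamma$ is real and $|\hat\nu|$ is bounded by the total variation norm,
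\begin{equation}\label{eq:coerc}
\Gamma(\nu,\nu)\ge\tfrac12[\nu]^2-6n^{-2}\norm\nu_{TV}^2,\qquad|\Gamma(\nu,\delta_y)|\le2[\nu].
\end{equation}
Now take $v_j=e^{t\cdot X_j}w^a_j(0)$ and $\nu=\delta_0-\sum_jv_j\delta_{X_j}$. By the definition of $c_a$, $\Gamma(\nu,\delta_y)=e^{t\cdot y}c_a(0,y)$. This equals $s^2$ at $y=0$ and $v_j$ at $y=X_j$. Hence
\[
\Gamma(\nu,\nu)=s^2-|v|^2 .
\]
As $\norm\nu_{TV}^2\le2+2n|v|^2$, \eqref{eq:coerc} gives $\frac12|v|^2+\frac12[\nu]^2\le s^2+12n^{-2}$. By \eqref{eq:s}, the right side is at most $2s^2$. Summing the bound $|v|^2\le4s^2$ over the $2d$ vectors $t$ along the coordinate axes proves the first claim. The second follows from $e^{t\cdot y}|c_a(0,y)|\le2[\nu]\le4s$ with $t$ in the direction of $y$.
\end{proof}

Let $1\le a\le\amax$ and $x\in\X$. The Cauchy--Schwarz inequality, Lemma \ref{lem:loc}, \eqref{eq:count} and \eqref{eq:sD} give
\[
\sum_j|w^a_j(x)|\precsim s_a(x)(n\theta^{-d})^{1/2}\precsim L^{5d/4}.
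\]
Put $h=\psi_a\star f_0$, and define a Schwartz function $\chi$ by $\hat\chi(\lambda)=\hat\psi(\lambda)e^{|\lambda|^2/4}$. Comparing Fourier transforms shows that $h=\int k_a(\cdot,y)v(y)\,dy$ with $v=\pi^{-d/2}a^d\chi_a\star f_0$, where $\chi_a=a^d\chi(a\,\cdot)$. Since $|v|\precsim a^d$ on $\R^d$, Lemma \ref{lem:loc} yields
\[
|h(x)-w^a(x)\T h(X)|=\Big|\int c_a(x,y)v(y)\,dy\Big|\precsim s_a(x)a^d\theta^{-d}\precsim L^{d/2}s_a(x).
\]
Writing $Y=h(X)+(f_0-h)(X)+\xi$ and using Lemma \ref{lem:event}(iii), we obtain
\[
|\bar f_a(x)-f_0(x)|\precsim L^{5d/4}\norm{f_0-h}_\infty+L^{d/2}s_a(x).
\]
Condition (UE) now follows from \eqref{eq:psi} and \eqref{eq:sD}.

\emph{Next we verify (PM) and (NO).} Let $\kappa_0=\max(\tau,2d+1)+2$, with $\tau=0$ for the empirical Bayes procedure, and define
\[
\A=\big\{a>0:\ Q_a+D_a\le Q_b+b^dL^{\kappa_0}\text{ for all }b\in\B\big\}.
\]
By \eqref{eq:sD}, the maximizer of the marginal likelihood belongs to $\A$. For the hierarchical procedure, fix $b\in\B$ and $b'\in[b,b+1/n]$. Inserting $\bar f_b$ in the formula \eqref{eq:var} for $Q_{b'}$ and using \eqref{eq:rkhs}, we get $Q_{b'}\le(b'/b)^dQ_b\le Q_b+C$. Together with \eqref{eq:G} and \eqref{eq:sD}, this gives
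\[
\int_b^{b+1/n}e^{-(Q_{b'}+D_{b'})/2}g(b')\,db'\ge\exp\big(-Q_b/2-Cb^dL^{\kappa_0-1}\big).
\]
So the bandwidths violating the inequality in $\A$ at $b$ have posterior mass at most $\exp(-b^dL^{\kappa_0}/2+Cb^dL^{\kappa_0-1})\le n^{-2}$. A union bound over $\B$ proves (PM).

For (NO) we need a lower bound on the cost of a large $a$.

\begin{lemma}\label{lem:cost}
If $L\le A\le\amax$ and $a\ge A$, then $\norm{S_a}_F^2\ge cA^d$, and $v\T M_av\ge cA^d\min_iv_i^2$ for all $v\in\R^n$.
\end{lemma}

\begin{proof}
Let $C_0\ge1$ satisfy $\sum_{j\in\mathbb Z^d\setminus\{0\}}\exp(-C_0^2|j|_\infty^2)\le1/2$. Choose one covariate in each cube $(C_0/A)(2j+[0,1]^d)$, $j\in\mathbb Z^d$, that lies in $\X$. This gives an index set $T$ of size at least $cA^d$. The points chosen for $j$ and $j'$ are at least $C_0|j-j'|_\infty/A$ apart. By Gershgorin's theorem, the principal submatrix $K_{a,T}$ has its eigenvalues in $[1/2,3/2]$. By interlacing, $K_a$ has at least $|T|$ eigenvalues of size at least $1/2$, so $\norm{S_a}_F^2\ge|T|/9$. Dropping the coordinates outside $T$ in \eqref{eq:var} gives $v\T M_av\ge v_T\T(\mathrm I+K_{a,T})^{-1}v_T\ge\frac25|v_T|^2$.
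\end{proof}

Let $\Delta(a)=Q_a-\xi\T M_a\xi=u\T M_au+2u\T M_a\xi$. By Lemma \ref{lem:event}(iv),
\begin{equation}\label{eq:Delta}
\tfrac12u\T M_au-CL\le\Delta(a)\le\tfrac32u\T M_au+CL,\qquad a>0 .
\end{equation}

\begin{lemma}\label{lem:over}
If $b\in\B$, $b\le2b^*$ and $u\T M_bu\precsim b^d$, then $\sup\A\le bL^{\kappa_0+1}$.
\end{lemma}

\begin{proof}
We have $Q_a-|\xi|^2=\Delta(a)-\xi\T S_a\xi$. Since $-\log(1-s)\ge s+s^2/2$ on $[0,1)$,
\[
D_a=-\log\det(\mathrm I-S_a)\ge\tr S_a+\tfrac12\norm{S_a}_F^2 .
\]
For $a\in\A$, Lemma \ref{lem:event}(v) and \eqref{eq:Delta} therefore give
\[
\tfrac14\norm{S_a}_F^2-CL\le Q_a+D_a-|\xi|^2\le Q_b-|\xi|^2+b^dL^{\kappa_0}\le\Delta(b)+b^dL^{\kappa_0}\le2b^dL^{\kappa_0}.
\]
If $a\ge A=bL^{\kappa_0+1}$, this contradicts Lemma \ref{lem:cost}, which applies because $A\le\amax$.
\end{proof}

Take $b\in\B\cap[b^*,2b^*]$. Inserting $\psi_b\star f_0$ in \eqref{eq:var} and using \eqref{eq:psi} gives $u\T M_bu\precsim nb^{-2\alpha}+b^d\precsim b^d$. Lemma \ref{lem:over} now proves (NO).

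\emph{It remains to check (C2) and (CS).} We would like to use $\bar f_a$ as a competitor in the problem solved by $\bar f_b$. The direct bound \eqref{eq:rkhs} on its $\HH^b$ norm is too weak, because $\hn{\bar f_a}a^2$ may be much larger than $a^d$. We therefore discard its values away from $\X$.

\begin{lemma}\label{lem:ext}
Let $0<a\le\amax$, $b\ge a_+L^5$ and $h\in\HH^a$. There is $\tilde h\in\HH^b$ with
\[
\norm{h-\tilde h}_\infty\le n^{-2}\hn ha,\qquad\hn{\tilde h}b^2\precsim\frac{b^dL^{2d}}n\norm h_{a,X}^2 .
\]
\end{lemma}

\begin{proof}
Take $\tilde h=\psi_b\star(h\mathbf 1_{\X_a})$. The second bound follows from \eqref{eq:psi} and Lemma \ref{lem:samp}. For $x\in\X$,
\begin{align*}
|h(x)-\tilde h(x)|&\le|h(x)-\psi_b\star h(x)|+|\psi_b\star(h\mathbf 1_{\R^d\setminus\X_a})(x)|\\
&\le\hn ha\Big\{\mu_a(|\lambda|>b)^{1/2}+\int_{|z|\ge b\varrho_a}|\psi(z)|\,dz\Big\}.
\end{align*}
Since $b/a\ge L^5$ and $b\varrho_a\ge cL^3$, the factor in braces is at most $C\exp(-cL^{3/2})\le n^{-2}$.
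\end{proof}

Let $a\in\A$ and $b\in\B$ with $b\ge a_+L^5$. Apply Lemma \ref{lem:ext} to $h=\bar f_a$, for which $\norm h_{a,X}^2\le|Y|^2\precsim n$. This gives $\norm{\bar f_a-\tilde h}_\infty\precsim n^{-3/2}$ and $\hn{\tilde h}b^2\precsim b^dL^{2d}$. As $|Y-\bar f_a(X)|^2\le Q_a\precsim n$, we also have $|Y-\tilde h(X)|^2\le Q_a+1$. By \eqref{eq:square} at bandwidth $b$ and the definition of $\A$,
\[
\norm{\tilde h-\bar f_b}_{b,X}^2=|Y-\tilde h(X)|^2+\hn{\tilde h}b^2-Q_b\le Q_a-Q_b+1+Cb^dL^{2d}\precsim b^dL^{\kappa_0}.
\]
The two bounds of Lemma \ref{lem:samp}, applied to $\tilde h-\bar f_b\in\HH^b$, give (CS) and (C2). This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:cusp}}

Both lower bounds use the fact that posterior draws at bandwidth $a$ have almost no content at frequencies above $aL$. Fix $x_0\in(0,1)^d$ and a nonzero real Schwartz function $\varphi$ such that $\hat\varphi$ vanishes on the unit ball. Define
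\[
\Lambda_B(f)=\int_\X B^d\varphi(B(x-x_0))f(x)\,dx .
\]

\begin{lemma}\label{lem:band}
Suppose that $b_*\le B\lessapprox b^*$ and $|\Lambda_B(f_0)|\ge c_1B^{-\alpha}$ for a constant $c_1>0$. Then, for all $a\le B/L$,
\[
\Pi\big(\norm{f-f_0}_p\le cB^{-\alpha-d/p}\mid a,\D\big)\le1/n .
\]
\end{lemma}

\begin{proof}
For $h\in\HH^a$, write $\Lambda_B(h)$ as an integral over $\R^d$ minus an integral over $\R^d\setminus\X$. The first involves only frequencies $|\lambda|>B$. Hence, by \eqref{eq:rkhs} and the rapid decay of $\varphi$,
\[
|\Lambda_B(h)|\le\hn ha\Big\{\mu_a(|\lambda|>B)^{1/2}\int|\varphi|+\int_{|z|\ge cB}|\varphi|\Big\}\le n^{-2}\hn ha .
\]
The prior variance of $\Lambda_B(f)$ is the squared norm of $\Lambda_B$ on $\HH^a$, and the posterior variance is no larger. The posterior second moment of $\Lambda_B(f)$ is thus at most $n^{-4}(\hn{\bar f_a}a^2+1)\precsim n^{-3}$. Since $B^{-\alpha}\ge n^{-1/2}$, Markov's inequality gives $|\Lambda_B(f)|\le c_1B^{-\alpha}/2$ with posterior probability at least $1-1/n$. In that case, by H\"older's inequality,
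\[
c_1B^{-\alpha}/2\le|\Lambda_B(f-f_0)|\precsim B^{d/p}\norm{f-f_0}_p .\qedhere
\]
\end{proof}

Let $f_0=F(\cdot-x_0)$ be a cusp. We first locate the bandwidth. Fix an integer $\ell\ge\alpha+d$. For $x\ne0$, the Taylor polynomial of $F$ at $x$ of degree $\ell-1$ differs from $F(x-z)$ by at most $C|z|^\ell|x|^{\alpha-\ell}$. For $|z|\le|x|/2$ this is Taylor's theorem and homogeneity, and for $|z|>|x|/2$ it holds term by term. Since $\psi$ reproduces polynomials and $F-\psi\star F$ is locally bounded, $|F-\psi\star F|(x)\precsim(1+|x|)^{-d}$.

Take $b\in\B\cap[b_*,2b_*]$ and $h=\psi_b\star\{F(\cdot-x_0)\mathbf 1_{[-1,2]^d}\}$. On $\X$, the indicator changes the convolution by less than any power of $1/b$. By homogeneity,
\[
|f_0(x)-h(x)|\precsim b^{-\alpha}(1+b|x-x_0|)^{-d},\qquad x\in\X .
\]
Now \eqref{eq:psi}, \eqref{eq:var} and \eqref{eq:count} give $u\T M_bu\precsim nb^{-2\alpha-d}+b^d\precsim b^d$. By Lemma \ref{lem:over}, every $a\in\A$ satisfies $a\le B/L$, where $B=2b_*L^{\kappa_0+2}$.

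As $F$ is not a polynomial, its distributional Fourier transform is not supported at the origin. So there is a Schwartz function $\varphi$ with $\int F\varphi\ne0$ whose Fourier transform vanishes near the origin. After taking its real or imaginary part and dilating, we may assume that $\varphi$ is as above. Then $\Lambda_B(f_0)=B^{-\alpha}\{\int F\varphi+o(1)\}$. Lemma \ref{lem:band} and (PM) finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:nogo}}

The idea is that adding a constant to the data penalizes a large $a$ by about $a^d$, whatever the prior. A bump can be hidden below this penalty.

Put $B=B_n$, $A_2=B/L$ and $A_1=B/L^2$, so that $Lb_*\le A_1\le Lb^*$ and $A_1^d\ge Ln\delta_n^2$. Fix $x_0$ and $\varphi$ as in Lemma \ref{lem:band}, and let
\[
f_n(x)=c_0\big\{1+B^{-\alpha}\varphi(B(x-x_0))\big\}.
\]
For a small constant $c_0>0$ we have $f_n\in C^\alpha_R$ and $f_n\ge c_0/2$. Work on the event of Lemma \ref{lem:event} for $f_0=f_n$, and put $u=f_n(X)$. Let $\pi_n^0$ and $\pi_n$ be the posteriors of $a$ given $(X,\xi)$ and given $(X,u+\xi)$. The first is the posterior when the true function is zero, and
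\begin{equation}\label{eq:tilt}
\pi_n(da)\propto e^{-\Delta(a)/2}\,\pi_n^0(da).
\end{equation}

We claim that $\pi_n^0(a\ge A_1)\to0$ in probability. For $a\ge A_1$, monotonicity in $a$ and \eqref{eq:count} give $|k_a(X,x)|^2\precsim nA_1^{-d}$. By \eqref{eq:s}, $s_a^2(x)\ge cA_1^d/n>64\delta_n^2$ on $\X$. A normal variable with standard deviation $s$ lies in $[-s/4,s/4]$ with probability less than $1/4$, whatever its mean. So, given $a$ and any responses, the set $\{x:|f(x)|\le2\delta_n\}$ has posterior expected volume less than $1/4$. With posterior probability at least $1/2$ its volume is at most $1/2$, and then $\norm f_1>\delta_n$. Thus $\pi_n^0(a\ge A_1)$ is at most twice the posterior probability of $\{\norm f_1>\delta_n\}$ given $(X,\xi)$. The claim follows from the hypothesis.

We now bound $\Delta$. For $a\ge A_2$, Lemma \ref{lem:cost} and \eqref{eq:Delta} give $\Delta(a)\ge cA_2^d$. For $a<A_1$, let $h=\psi_a\star\mathbf 1_V$ with $V=[-L^3/a,1+L^3/a]^d$. Then $\norm{1-h}_\infty\le1/n$, and $\hn ha^2\precsim(a+2L^3)^d\precsim A_1^d$ by \eqref{eq:psi}. Moreover, by \eqref{eq:count},
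\[
\sum_i\{f_n(X_i)-c_0\}^2\precsim nB^{-2\alpha-d}\le nb_*^{-2\alpha-d}=b_*^d .
\]
Inserting $c_0h$ in \eqref{eq:var} gives $u\T M_au\precsim A_1^d$, so $\Delta(a)\precsim A_1^d$ by \eqref{eq:Delta}. It follows from \eqref{eq:tilt} that
\[
\pi_n(a\ge A_2)\le\frac{\exp(-cA_2^d+CA_1^d)}{\pi_n^0(a<A_1)}\to0\quad\text{in probability}.
\]
Finally, $\int\varphi=0$ and the rapid decay of $\varphi$ give $\Lambda_B(f_n)=c_0B^{-\alpha}\{\int\varphi^2+o(1)\}$. Lemma \ref{lem:band} applies to every $a<A_2=B/L$, and the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:lepski}}

Take $b\in\B\cap[b^*,2b^*]$. By (UE), $\norm{\bar f_{b'}-f_0}_\infty\precsim L^{3d/2}(b'^d/n)^{1/2}$ for all $b'\in\B$ with $b'\ge b$. Hence $b$ satisfies the inequalities defining $\tilde a$, and $\tilde a\le b$. Consequently
\[
\norm{\bar f_{\tilde a}-f_0}_\infty\le\norm{\bar f_{\tilde a}-\bar f_b}_\infty+\norm{\bar f_b-f_0}_\infty\precsim L^{2d}(b^d/n)^{1/2}\precsim L^{2d}n^{-\alpha/(2\alpha+d)} .
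\]
Condition (PS) at $\tilde a$ completes the proof. \qed

\section{Discussion}

A learned bandwidth is a near-optimal device for prediction on average, and for all $L_p$ losses up to $p=2+d/\alpha$. Beyond that point it smooths isolated features too much, and no prior on the bandwidth can prevent this without losing accuracy on smoother functions.

Our results determine the powers of $n$ but not the powers of $\log n$. We have also kept the noise variance and the amplitude of the kernel fixed. Theorem \ref{thm:nogo} uses the fixed amplitude, so it leaves open whether some richer mixture of stationary Gaussian processes can adapt in the supremum norm. Such adaptation is achieved by priors that select features locally, such as spike-and-slab and tree priors \citep{hrs15,cr21}. This suggests studying Gaussian processes whose bandwidth varies in space.

\appendix
\section*{Appendix}
\subsection*{Proof of Theorem \ref{thm:cond}}

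Since $\norm\cdot_p\le\norm\cdot_2$ for $p\le2$, and $r(\alpha,p)$ is constant in that range, we may assume $p\ge2$. Put
\[
\epsilon_n=n^{-r(\alpha,p)}=\max\big\{(b^*)^{-\alpha},\ b_*^{-\alpha-d/p}\big\}.
\]
By (NO), $(a_+^d/n)^{1/2}\lessapprox(b^*)^{-\alpha}\le\epsilon_n$ for $a\in\A$. In view of (PS) and (PM), it suffices to show that $\norm{\bar f_a-f_0}_p\lessapprox\epsilon_n$ uniformly over $a\in\A$.

Let $b_0$ be the smallest power of two that is at least $\max(a_+L^5,b_*)$. Let $b_j=2^jb_0$, and let $J\ge0$ be the first index with $b_J\ge b^*$. Then $J\precsim L$, and by (NO) we have $b_*\le b_j\lessapprox b^*$ for $0\le j\le J$. In particular $b_j\in\B$ and $(b_j^d/n)^{1/2}\lessapprox b_j^{-\alpha}$, so (UE) gives
\begin{equation}\label{eq:bj}
\norm{\bar f_{b_j}-f_0}_\infty\lessapprox b_j^{-\alpha},\qquad 0\le j\le J .
\end{equation}
Decompose
\[
\bar f_a-f_0=\sum_{j=0}^Jv_j+(\bar f_{b_J}-f_0),\qquad v_0=\bar f_a-\bar f_{b_0},\qquad v_j=\bar f_{b_{j-1}}-\bar f_{b_j}\quad(j\ge1).
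\]
By \eqref{eq:bj}, the last term satisfies $\norm{\bar f_{b_J}-f_0}_\infty\lessapprox(b^*)^{-\alpha}$. We claim that
\begin{equation}\label{eq:vj}
\norm{v_j}_2\lessapprox(b_j^d/n)^{1/2},\qquad\norm{v_j}_\infty\lessapprox b_j^{-\alpha},\qquad 0\le j\le J .
\end{equation}
The first bound follows from (C2) and the triangle inequality. For $j\ge1$, the second follows from \eqref{eq:bj}. For $j=0$ there are two cases.

\noindent{\bf Case $a_+L^5\le b_*$:} Here $b_0\le2b_*$, and (CS) gives $\norm{v_0}_\infty\lessapprox b_*^d/n^{1/2}=b_*^{-\alpha}\precsim b_0^{-\alpha}$.

\noindent{\bf Case $a_+L^5>b_*$:} Here $a>1$ and $b_0\le2aL^5$. By (UE) and (NO), $\norm{\bar f_a-f_0}_\infty\lessapprox a^{-\alpha}\lessapprox b_0^{-\alpha}$. Combine this with \eqref{eq:bj}.

From \eqref{eq:vj} and $\norm v_p\le\norm v_2^{2/p}\norm v_\infty^{1-2/p}$, we get
\[
\norm{v_j}_p\lessapprox\phi(b_j),\qquad\phi(b)=n^{-1/p}\,b^{(2\alpha+d)/p-\alpha}.
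\]
The function $\phi$ is a multiple of a power of $b$, with $\phi(b_*)=b_*^{-\alpha-d/p}$ and $\phi(b^*)=(b^*)^{-\alpha}$. Hence $\phi(b_j)\lessapprox\epsilon_n$ for every $j$. Summing the $J+1\precsim L$ terms proves the theorem. \qed

\subsection*{Proof of Lemma \ref{lem:event}}

Let $r_n=(L^2/n)^{1/d}$, and split $\X$ into congruent cubic cells with side between $r_n/6$ and $r_n/3$. Each cell count has mean of order $L^2$. By Chernoff's bound, outside an event of probability at most $Cne^{-cL^2}$, every count is within a factor of two of its mean. A cube of side at least $r_n$ contains a union of cells of comparable volume, and is covered by another such union. This proves (i). Part (ii) is the law of large numbers.

For the rest, condition on the covariates, and take a grid of mesh at most $n^{-12}$ in $\X$. Consider the functions $a\mapsto k_a(y,z)$, where $y$ and $z$ range over the covariates and the grid. There are at most $n^C$ of them, and each is nonincreasing with values in $[0,1]$. So $(0,\infty)$ splits into at most $n^C$ intervals on each of which all these functions vary by at most $n^{-10}$. Choose one point $a'$ in each interval.

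For each $a'$ and each grid point $x'$, the variables $w^{a'}(x')\T\xi$ and $u\T M_{a'}\xi$ are centered normal, with variances $|w^{a'}(x')|^2$ and $u\T M_{a'}^2u\le u\T M_{a'}u$. Also, Lemma 1 of \citet{lm00} states that, for a symmetric matrix $S$ with eigenvalues in $[0,1]$ and $z>0$,
\[
\Pr\big(\xi\T S\xi>\tr S+2\norm S_F\sqrt z+2z\big)\le e^{-z}.
\]
Take a union bound with $z=CL$ and use the arithmetic--geometric mean inequality. With probability at least $1-1/n$, we obtain (iv) and (v) at every $a'$, and $|w^{a'}(x')\T\xi|\precsim L^{1/2}|w^{a'}(x')|$ at every $(a',x')$.

If $a$ is in the interval of $a'$, the resolvent identity gives
\[
\norm{S_a-S_{a'}}_F=\norm{M_a-M_{a'}}_F\le\norm{K_a-K_{a'}}_F\le n^{-9}.
\]
If also $a\le n$ and $x'$ is the grid point nearest to $x$, then $|w^a(x)-w^{a'}(x')|\precsim n^{-8}$, because $k_a(X_i,\cdot)$ is $a$-Lipschitz. Since $|u|^2+|\xi|^2\precsim n$, replacing $(a',x')$ by $(a,x)$ changes every term in these inequalities by at most $1/n$. This proves (iv) and (v). Part (iii) follows as well, because $|w^a(x)|\le s_a(x)$ and $s_a(x)\ge(n+1)^{-1/2}$ by \eqref{eq:s}. \qed

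\end{document}
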